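\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.02in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\wt}{wt}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
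\newcommand{\cZ}{\mathcal Z}
\newcommand{\tH}{\widetilde H}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\angles}[1]{\left\langle #1\right\rangle}

\title[Lorentzian $q,t$-refinements]{Lorentzian cocharge and $q,t$-Kostka refinements of skew Schur and skew Schur $P/Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen-Dang proved that normalized skew Schur and skew Schur $P/Q$-functions are realizable volume polynomials, and hence Lorentzian. We replace their monomial coefficients by the corresponding $q,t$-Kostka polynomials. We show that the Lorentzian property then holds for all shapes if and only if
\[
 q=0,\ \ 0\le t\le1,\qquad\text{or}\qquad 0\le q\le1,\ \ t=1.
\]
The known case is $(q,t)=(0,1)$. In particular, each skew tableau may be weighted by $t^{\mathrm{cocharge}}$ for any $t\in[0,1]$. We also prove that skew Kostka--Foulkes polynomials and their shifted analogues are log-concave along root directions of the weight at every real $t\geq0$, and we extend the volume theorem to Kostka--Foulkes arrays when $t$ is a power of the characteristic. Frobenius pullback supplies prime values of $t$, and a theorem transferring the Hodge index property between characteristics supplies all real values.
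\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The monomial coefficients of a Schur polynomial are weight multiplicities, and these carry a canonical grading. The graded multiplicities are the Kostka--Foulkes polynomials $K_{\nu\alpha}(t)$. They enumerate tableaux by charge~\cite{LS78} and compute the local intersection cohomology of nilpotent orbit closures~\cite{Lusztig81}. Their two-parameter versions are the Schur coefficients of the modified Macdonald functions $\tH_\alpha(q,t)$; see~\cite{Haiman03,Macdonald}.

Let $\cN$ be the linear operator $x^\alpha\mapsto x^\alpha/\alpha!$. Huh--Matherne--M\'esz\'aros--St.~Dizier showed that $\cN(s_\lambda)$ is Lorentzian in the sense of Br\"and\'en--Huh~\cite{BH20}, and conjectured the same for skew Schur and Schur $P$-functions~\cite[Theorem~3, Conjectures~19 and~20]{HMMSD22}. Nguyen-Dang settled both conjectures by proving that $\cN(s_{\lambda/\mu})$, $\cN(P_{\lambda/\mu})$ and $\cN(Q_{\lambda/\mu})$ are realizable volume polynomials over $\C$~\cite[Theorem~1.1]{ND26}. These results concern ungraded multiplicities. Here we treat the graded ones.

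For a homogeneous symmetric function $F$ of degree $d$, put
\begin{equation}\label{eq:def-Fqt}
 F^{q,t}(x_1,\ldots,x_n):=\sum_{\alpha\in\N^n,\ |\alpha|=d}\angles{F,\tH_{\alpha^+}(q,t)}x^\alpha,
\end{equation}
where $\alpha^+$ is the decreasing rearrangement of $\alpha$ and the pairing is the Hall inner product. Since $\tH_\alpha(0,1)=h_\alpha$, we have $F^{0,1}=F$. For a skew shape $\theta$,
\[
 s_\theta^{0,t}(x)=\sum_Tt^{\operatorname{cocharge}(T)}x^{\operatorname{cont}(T)}.
\]
The sum runs over semistandard tableaux of shape $\theta$, and cocharge is extended to arbitrary contents by invariance under the Lascoux--Sch\"utzenberger action of the symmetric group.

\subsection{Main results}

Our main theorem determines the parameters at which the Lorentzian property holds. Set
\[
 \mathcal R:=\bigl(\{0\}\times[0,1]\bigr)\cup\bigl([0,1]\times\{1\}\bigr).
\]

\begin{theorem}[Main Lorentzian theorem]\label{thm:intro-main}
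Let $(q,t)\in\mathcal R$. For every ordinary skew shape $\theta$, every strict skew shape $\vartheta$, and every $n\ge1$, the polynomials
\[
 \cN\bigl(s_\theta^{q,t}(x_1,\ldots,x_n)\bigr),\qquad
 \cN\bigl(P_\vartheta^{q,t}(x_1,\ldots,x_n)\bigr),\qquad
 \cN\bigl(Q_\vartheta^{q,t}(x_1,\ldots,x_n)\bigr)
\]
are Lorentzian. Conversely, if $(q,t)\in\R^2\setminus\mathcal R$, then the first of them fails to be Lorentzian for some $\theta$ and $n$.
\end{theorem}

The two segments are treated in Theorems~\ref{thm:cocharge} and~\ref{thm:second-segment}, and the converse is Theorem~\ref{thm:sharp}.

Inside the dominant chamber, no upper bound on the parameter is needed. For a partition $\alpha$, write $K_{F,\alpha}(t):=\sum_\nu\angles{F,s_\nu}K_{\nu\alpha}(t)$.

\begin{theorem}[Log-concavity of Kostka--Foulkes polynomials]\label{thm:intro-KF}
Let $F$ be $s_\theta$, $P_\vartheta$ or $Q_\vartheta$. If $i\ne j$ and both $\alpha+e_i-e_j$ and $\alpha-e_i+e_j$ are partitions, then
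\[
 K_{F,\alpha}(t)^2\ \ge\ K_{F,\alpha+e_i-e_j}(t)\,K_{F,\alpha-e_i+e_j}(t)
 \qquad\text{for every real }t\ge0.
\]
\end{theorem}

This follows from the matrix statement in Theorem~\ref{thm:chamber}. The same geometry gives an extension of the volume theorem itself. Divide $[n]=\{1,\ldots,n\}$ into consecutive intervals $I_1,\ldots,I_s$, which we call \emph{alphabets}, and let $\gamma^a$ be the restriction of $\gamma\in\N^n$ to $I_a$. Put $Q'_\alpha(t):=\sum_\nu K_{\nu\alpha}(t)s_\nu$.

\begin{theorem}[Graded volume realization]\label{thm:intro-volume}
Let $F$ be $s_\theta$, $P_\vartheta$ or $Q_\vartheta$, of degree $d$. Let $\Bbbk$ be an algebraically closed field of characteristic exponent $p$, and let $t_1,\ldots,t_s\in p^{\Z}$. Let $l\le m$ in $\N^n$ satisfy $l_j>m_{j+1}$ whenever $j$ and $j+1$ lie in the same alphabet. Then
\[
 \sum_{l\le\gamma\le m,\ |\gamma|=d}
 \angles{F,\ Q'_{\gamma^1}(t_1)\cdots Q'_{\gamma^s}(t_s)}\frac{x^\gamma}{\gamma!}
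\]
is a realizable volume polynomial over $\Bbbk$.
\end{theorem}

When all alphabets are singletons, $l=0$ and $m=(d,\ldots,d)$, this polynomial is $\cN(F)$. So Theorem~\ref{thm:intro-volume} contains the realizability statement of~\cite[Theorem~1.1]{ND26}.

We leave two questions open. We do not prove that the whole polynomial $\cN(F^{q,t})$ is a volume polynomial for all $(q,t)\in\mathcal R$. Also, Theorem~\ref{thm:intro-KF} compares values, and we do not know whether it holds coefficientwise in $t$.

\subsection{Geometric method}

We start from the Richardson identities of~\cite{ND26}, which write each of the three functions as
\begin{equation}\label{eq:total-chern}
 F=\sum_{|\alpha|=d}\Bigl(\int_X\prod_ic_{\alpha_i}(\cE)\Bigr)x^\alpha
\end{equation}
for a globally generated bundle $\cE$ on a projective variety $X$ of dimension $d$. Over $X$ we build a tower $Z$ with two flags of bundles, whose dual Chern roots are $\xi$ and $y$, such that
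\[
 K_{F,\alpha}(t)=\int_Z\xi^{\alpha+(r-1)\one}\,\Gamma(t\xi,y).
\]
Here $r$ is a fixed positive integer, and $\Gamma$ is the class of an irreducible incidence variety.

The difficulty is the rescaling of one set of Chern roots by $t$. In characteristic $p$, Frobenius pullback performs it for $t=p$, and the Hodge index theorem applies. We prove that the polynomials in Chern roots which always satisfy the Hodge index theorem are the same in every characteristic. Different primes can therefore be used in succession. This gives every positive rational $t$, and continuity gives the rest.

The geometry controls only the Hessians at dominant weights. On a wall of the dominant chamber, the geometric Hessian differs from the Hessian of $\cN(F^{0,t})$ by a diagonal matrix. That matrix has the favorable sign when $t\le1$.

\subsection{Relation to recent work and novelty}

\subsubsection{Lorentzian symmetric functions.}
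Zhang gave an independent proof that $\cN(s_{\lambda/\mu})$ is Lorentzian~\cite{Zhang26}. Nguyen-Dang--Wang then treated Schubert, key and Grothendieck polynomials~\cite{NDW26}. These theorems concern monomial expansions, whereas ours concern Hall--Littlewood and Macdonald pairings. The function $F^{0,t}$ is in general not Schur positive (Example~\ref{ex:22}), so it is not itself of the form~\eqref{eq:total-chern}. For $F=s_\lambda$ and $t=1$, Theorem~\ref{thm:intro-KF} is contained in~\cite[Theorem~2]{HMMSD22}. Kirillov's $q$-log-concavity conjecture~\cite[Conjecture~6.17]{Kirillov04} is a different statement, about simultaneous dilation of shape and weight.

\subsubsection{Hodge index theorems for characteristic classes.}
Over $\C$, Hodge--Riemann relations for Schur and Schubert classes were proved by Ross--Toma~\cite{RT21} and Lu--Zheng~\cite{LuZheng25}. Larson--Stapledon~\cite{LarsonStapledon26} and Li~\cite{Li26} extended them to abstract settings. Definition~\ref{def:hodge} is a variant of the Hodge--Riemann polynomials of Lu--Zheng, adapted to flags and to arbitrary fields. Section~\ref{sec:general} uses several classical devices: the cone classes of Fulton--Lazarsfeld~\cite{FL83}, the covers of Bloch--Gieseker~\cite{BG71}, degeneration under a solvable group as in~\cite{FMSS95}, and the linear algebra of Zariski's lemma on fibers. The tower in Section~\ref{sec:model} is inspired by Lusztig's lattice model~\cite{Lusztig81}.

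\subsection*{Organization.}
Section~\ref{sec:preliminaries} collects known facts. Section~\ref{sec:general} proves the rescaling theorem. Section~\ref{sec:model} constructs the tower and proves Theorems~\ref{thm:intro-KF} and~\ref{thm:intro-volume}. Sections~\ref{sec:lorentzian} and~\ref{sec:sharp} prove the two halves of Theorem~\ref{thm:intro-main}.

\section{Preliminaries}\label{sec:preliminaries}

We write $\N=\Z_{\ge0}$, $\one=(1,\ldots,1)$ and $\wt(\gamma)=\sum_j(j-1)\gamma_j$. Partitions may have trailing zeros, and $\unlhd$ is the dominance order. Ground fields are algebraically closed, and varieties are integral. For a vector bundle $\cE$, put $c_u(\cE)=\sum_ic_i(\cE)u^i$.

\subsection{Lorentzian and volume polynomials}

Call a real symmetric bilinear form \emph{hyperbolic} if it is positive definite on no two-dimensional subspace. For a matrix, this means at most one positive eigenvalue. Hyperbolicity is preserved by pullback along linear maps, by limits, and by adding a negative semidefinite form. A form that is negative semidefinite on a hyperplane is hyperbolic. Conversely,
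\begin{equation}\label{eq:hyperbolic}
 I\text{ hyperbolic},\quad I(v,v)\ge0,\quad I(v,\cdot)\ne0
 \quad\Longrightarrow\quad I\le0\text{ on }v^\perp.
\end{equation}
Indeed, suppose $w\perp v$ has positive square. Then $I\le0$ on $w^\perp$, and $v\in w^\perp$ is forced to lie in the radical of $I$.

Let $G=\sum_{|\alpha|=d}c_\alpha x^\alpha$ have nonnegative coefficients. By~\cite[Theorem~2.25]{BH20}, $\cN(G)$ is Lorentzian if and only if the support of $G$ is $M$-convex and the matrix $(c_{\beta+e_i+e_j})_{i,j}$ is hyperbolic for every $\beta\in\N^n$ with $|\beta|=d-2$. The Lorentzian polynomials of a given degree, including zero, form a closed set.

A \emph{realizable volume polynomial over $\Bbbk$} is a nonnegative rational multiple of $\int_Y(\sum_ix_iD_i)^{\dim Y}$, where the $D_i$ are semiample Cartier divisors on a projective $\Bbbk$-variety $Y$. Such a polynomial is Lorentzian~\cite[Theorem~4.6]{BH20}. Realizability depends only on the characteristic of $\Bbbk$~\cite[Proposition~2.10]{GHMSW25}.

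\subsection{Symmetric functions}

We call a symmetric function of the form~\eqref{eq:total-chern}, with $X$ and $\cE$ defined over $\Bbbk$, a \emph{total-Chern function over $\Bbbk$}. It is Schur positive~\cite[Example~12.1.7]{FultonIT}. The functions $s_\theta$, $P_\vartheta$ and $Q_\vartheta$ are total-Chern functions over every $\Bbbk$. For $P_\vartheta$ and $Q_\vartheta$ this is~\cite[Corollary~A.6]{ND26}. For $s_\theta$ it is~\cite[Theorem~4.2]{ND26}, whose proof by Pieri's rule and Schubert duality holds in every characteristic. We prove all our positive results for arbitrary total-Chern functions.

We use the following standard facts about a partition $\alpha$ of $d$.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K1} One has $K_{\nu\alpha}(t)\in\N[t]$ and $\tH_\alpha(0,t)=t^{\wt(\alpha)}Q'_\alpha(1/t)$. Moreover,
\[
 Q'_\alpha(t)=\prod_{i<j}\frac{1-R_{ij}}{1-tR_{ij}}\,h_\alpha,
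\]
where the raising operator $R_{ij}$ adds $e_i-e_j$ to the index~\cite[Chapter~III, Sections~5--6]{Macdonald},~\cite{Haiman03}.
\item\label{K2} If $\alpha\unlhd\gamma$, the Schur coefficients of $\tH_\alpha(0,t)-\tH_\gamma(0,t)$ lie in $\N[t]$~\cite{GP92}.
\item\label{K3} One has $\tH_\alpha(q,1)=\prod_i\tH_{(1^{\alpha_i})}(0,q)$ and
\[
 \angles{h_{d-1}h_1,\tH_\alpha(q,t)}=\sum_i\sum_{j=1}^{\alpha_i}t^{i-1}q^{j-1};
\]
see~\cite[Chapter~VI, Section~8]{Macdonald} and~\cite{Haiman03}.
\item\label{K4} For a hook, the formula of Haglund--Haiman--Loehr~\cite{HHL05} reads
\[
 \tH_{(a,1^j)}(q,t)=\sum_{v,w}q^{\operatorname{inv}(w)}t^{\operatorname{maj}(vw_1)}x^{\operatorname{cont}(vw)}.
\]
Here $v$ and $w$ are words of lengths $j$ and $a$, and $w_1$ is the first letter of $w$.
\end{enumerate}

\section{A general rescaling theorem}\label{sec:general}

Fix finitely many blocks of variables $z^a=(z^a_1,\ldots,z^a_{n_a})$. A \emph{flagged variety} is a projective variety $Z$ with, for each $a$, a chain
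\[
 0=U^a_0\subset U^a_1\subset\cdots\subset U^a_{n_a}
\]
of subbundles of a trivial bundle, where $U_i^a$ has rank $i$. We evaluate polynomials on $Z$ by setting $z^a_i=-c_1(U^a_i/U^a_{i-1})$. For large $N$, the flags are pulled back from
\[
 \cF=\prod_a\Fl(1,\ldots,n_a;N).
\]

The products of Schubert polynomials, one in each block, form a basis of $\R[z]$. In a fixed degree and for large $N$, this basis is dual to the Schubert varieties of $\cF$. A polynomial is \emph{Schubert positive} if its coordinates in this basis are nonnegative.

\begin{definition}\label{def:hodge}
A homogeneous Schubert positive polynomial $\Theta$ of degree $e$ is \emph{Hodge over $\Bbbk$} if the form
\[
 I_\Theta(\eta,\eta')=\int_Z\Theta\,\eta\,\eta'
\]
on $\Pic(Z)_\R$ is hyperbolic for every flagged $\Bbbk$-variety $Z$ of dimension $e+2$.
\end{definition}

Hyperbolicity can be checked after pullback along a generically finite surjection $Z'\to Z$, by the projection formula. Our goal is the following.

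\begin{theorem}[Rescaling theorem]\label{thm:rescaling}
If $\Theta(z^1,z^2,\ldots)$ is Hodge over one field, then $\Theta(t_1z^1,t_2z^2,\ldots)$ is Hodge over every field, for all real $t_a\ge0$.
\end{theorem}

\subsection{Cone classes}

Let $C\subseteq\prod_a\Hom(\Bbbk^{n_a},\Bbbk^{N_a})$ be a closed subvariety that is stable under right multiplication by invertible upper triangular matrices in each factor. Its equivariant class is a polynomial in $z$ of degree $\operatorname{codim}C$, where the entries in column $i$ of factor $a$ have weight $z_i^a$. We call this polynomial a \emph{cone class}.

A product of cone classes in disjoint sets of blocks is a cone class. Schubert polynomials are the cone classes of matrix Schubert varieties, over every field~\cite{Fulton92}. For a partition $\beta$, the monomial $z^\beta$ in a single block is a cone class: take the matrices whose $j$th column begins with $\beta_j$ zeros.

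\begin{lemma}\label{lem:cone}
Let $\Theta$ be a cone class of degree $e$ over $\Bbbk$, and let $Z$ be a flagged $\Bbbk$-variety of dimension $e+d$. Either all the numbers $\int_Z\Theta\,\eta_1\cdots\eta_d$ with $\eta_i\in\Pic(Z)$ vanish, or there are a field extension $\mathbb K/\Bbbk$, a $d$-dimensional subvariety $Y\subseteq Z_{\mathbb K}$, and an integer $c>0$ such that
\[
 \int_Z\Theta\,\eta_1\cdots\eta_d=c\int_Y\eta_1\cdots\eta_d
 \qquad\text{for all }\eta_i\in\Pic(Z).
\]
In particular, $\Theta$ is Hodge over $\Bbbk$.
\end{lemma}

\begin{proof}
The bundle $\mathcal H=\bigoplus_a\mathcal Hom(U^a_{n_a},\cO^{N_a})$ is globally generated. The cone $C$ defines a subvariety $C_Z$ of its total space, Zariski-locally a product with fiber $C$. The Gysin pullback of $[C_Z]$ along any section is $\Theta\cap[Z]$.

Put $S=H^0(Z,\mathcal H)$. Evaluation $Z\times S\to\mathcal H$ is a surjection of vector bundles, so the preimage $\mathcal Y$ of $C_Z$ is irreducible of codimension $e$. Let $\sigma$ be the generic section, defined over $\mathbb K=\overline{\Bbbk(S)}$. Then $\sigma^{-1}(C_Z)$ is the geometric generic fiber of $\mathcal Y\to S$. Either it is empty, or it has pure codimension $e$ and its components are conjugate over $\Bbbk(S)$. In the latter case $\Theta\cap[Z_{\mathbb K}]$ is a positive combination of these components~\cite[Proposition~7.1]{FultonIT}. Conjugate components have equal intersection numbers with divisors defined over $\Bbbk$, so any one of them serves as $Y$.

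The case $d=0$, applied to Schubert varieties, shows that $\Theta$ is Schubert positive. The case $d=2$ and the Hodge index theorem for surfaces show that $I_\Theta$ is hyperbolic.
\end{proof}

In particular, a Schubert positive polynomial of degree $e$ has nonnegative degree on every flagged variety of dimension $e$.

Fix $N$ and the very ample class $\omega=-\sum_{a,i}c_1(U_i^a)$ on $\cF$. For an integer $m\ge1$, let $\Theta_m\in A^e(\cF)_\R$ be obtained from $\Theta$ by replacing each $z_i^a$ with $z_i^a+\omega/m$.

\begin{lemma}\label{lem:perturb}
Let $\Theta\ne0$ be Hodge over $\Bbbk$, of degree $e$. Then $\Theta_m$ has positive degree on every $e$-dimensional subvariety of $\cF$. Moreover, $I_{\Theta_m}$ is hyperbolic on every projective $\Bbbk$-variety $Z$ of dimension $e+2$ with a morphism to $\cF$.
\end{lemma}

\begin{proof}
Write $\Theta(z+u\one)=\sum_j\Theta^{[j]}(z)u^j$. Let $Y$ be a flagged variety of dimension $e-j$. Tensoring all flags with $\cO(-1)$ makes $Y\times\PP^j$ a flagged variety, and this gives $\int_Y\Theta^{[j]}\ge0$. For an $e$-dimensional subvariety $W\subseteq\cF$, it follows that
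\[
 \int_W\Theta_m\ \ge\ m^{-e}\,\Theta(\one)\int_W\omega^e.
\]
The right side is positive, because Schubert polynomials have nonnegative coefficients.

For the second claim, embed $\cF$ in projective space by $\omega$, and pull $Z$ back along the map that raises all coordinates to the $m$th power. A component of the result is a finite cover $Z'\to Z$ with a globally generated line bundle $A$ of class $\omega/m$. Apply Definition~\ref{def:hodge} to the flags $U_i^a\otimes A^\vee$ on $Z'$.
\end{proof}

\subsection{Changing the characteristic}

\begin{proposition}\label{prop:transfer}
A polynomial that is Hodge over one field $\Bbbk_0$ is Hodge over every field $\Bbbk$.
\end{proposition}

\begin{proof}
Let $\Theta\ne0$ be such a polynomial, of degree $e$. Fix $N$ and $m$, work over $\Bbbk$, and put $\psi=\Theta_m$. Expanding $\Theta$ in the Schubert basis and applying Lemmas~\ref{lem:cone} and~\ref{lem:perturb} to each term, we get a finite sum
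\begin{equation}\label{eq:psi-sum}
 \psi=\sum_w\psi_w.
\end{equation}
Each $\psi_w$ is positive on all $e$-dimensional subvarieties of $\cF$, and each $I_{\psi_w}$ is always hyperbolic.

Let $f:Z\to\cF$ be a morphism from a projective variety of dimension $e+2$, and put $W=f(Z)$. We prove in three steps that $I_\psi$ is hyperbolic on $Z$. The proposition then follows by letting $m\to\infty$.

\smallskip
\noindent\emph{Step 1: $\dim W\le e+1$.}
If $\dim W<e$, then $I_\psi=0$. If $\dim W=e$, then $f_*(\eta\eta'\cap[Z])$ is a multiple of $[W]$, so $I_\psi$ is a positive multiple of any one $I_{\psi_w}$.

If $\dim W=e+1$, define a linear form $\delta$ by $f_*(\eta\cap[Z])=\delta(\eta)[W]$. It is positive on ample classes, and $\delta(\omega)=0$. We have
\[
 I_{\psi_w}(\omega,\eta)=\delta(\eta)\int_W\psi_w\,\omega,
\]
and the integral is positive. By~\eqref{eq:hyperbolic}, every $I_{\psi_w}$ is negative semidefinite on the same hyperplane $\ker\delta$. So is their sum $I_\psi$.

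\smallskip
\noindent\emph{Step 2: $W$ is a Schubert variety of dimension $e+2$.}
Let $\widetilde W\to W$ be a Bott--Samelson resolution. It is a tower of $\PP^1$-bundles defined over $\Z$. Its Chow ring, together with the classes $z_i^a$, is independent of the field~\cite{Demazure74}. Hence $I_\psi$ is hyperbolic on $\widetilde W$, by Lemma~\ref{lem:perturb} applied over $\Bbbk_0$.

After a birational modification of $Z$, the map $f$ factors through a generically finite surjection $g:Z\to\widetilde W$. Since $\widetilde W$ is smooth, there is a pushforward $g_*:\Pic(Z)_\R\to\Pic(\widetilde W)_\R$, and
\[
 \Pic(Z)_\R=g^*\Pic(\widetilde W)_\R\oplus\ker g_*.
\]
By the projection formula, this decomposition is orthogonal for every $I_{\psi_w}$. The class $\omega$ lies in the first summand and $I_{\psi_w}(\omega,\omega)>0$, so $I_{\psi_w}\le0$ on $\ker g_*$. Thus $I_\psi$ is the orthogonal sum of a hyperbolic form and a negative semidefinite form.

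\smallskip
\noindent\emph{Step 3: $W$ is arbitrary of dimension $e+2$.}
Let $B$ be a Borel subgroup of $\prod_a\mathrm{GL}_N$. Choose closed connected normal subgroups $1=B_0\subset B_1\subset\cdots\subset B_M=B$ with $B_i=B_{i-1}A_i$, where $A_i$ is a subgroup isomorphic to $\mathbb G_a$ or $\mathbb G_m$. We prove the claim for $B_i$-stable $W$ by descending induction on $i$. The case $i=M$ is Step~2. Assume the claim for $i$, and let $W$ be $B_{i-1}$-stable.

\emph{The degeneration.} Embed $A_i\subset\PP^1\setminus\{\infty\}$ in the usual way. Let $\cZ_0\subseteq Z\times\PP^1\times\cF$ be the closure of the set of points $(x,g,gf(x))$ with $x\in Z$ and $g\in A_i$. Its image in $\PP^1\times\cF$ is stable under $B_{i-1}$ acting on $\cF$, and under $A_i$ acting diagonally. The fiber $W_\infty$ of that image over $\infty$ has dimension $e+2$ and is therefore $B_i$-stable. Since $B_i$ is connected, each component of $W_\infty$ is $B_i$-stable too.

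By de Jong's theorem~\cite[Theorem~4.1]{deJong96}, there is a generically finite surjection $\cZ\to\cZ_0$ from a smooth projective variety. Write $\varphi:\cZ\to\cF$ for the induced map, and let $\cZ\to\Sigma\to\PP^1$ be the Stein factorization. The curve $\Sigma$ is smooth, and the geometric generic fiber of $\cZ\to\Sigma$ is irreducible. Let $D=\sum_jm_jD_j$ be the fiber over a point above $\infty$, with distinct prime components $D_j$. Put
\[
 T(\eta,\eta',\eta'')=\int_{\cZ}\varphi^*\psi\;\eta\,\eta'\,\eta''.
\]
Each $\varphi(D_j)$ either has dimension at most $e+1$ or is a component of $W_\infty$. Hence each form $T(D_j,\cdot,\cdot)$ is hyperbolic, by Step~1 or by induction.

The fiber of $\cZ_0$ over the identity of $A_i$ is $Z$, with its map $f$. All fibers over a curve are numerically equivalent, so $T(D,\cdot,\cdot)$ pulls back to a positive multiple of $I_\psi$ on $\Pic(Z)_\R$. For the same reason, $T(D,D_j,\cdot)=0$. It remains to show that $T(D,\cdot,\cdot)$ is hyperbolic.

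\emph{A connected graph.} Let $J$ be the set of $j$ with $\dim\varphi(D_j)\ge e$. For $j\notin J$ we have $T(D_j,\cdot,\cdot)=0$. Join distinct $j,k\in J$ by an edge when $\dim\varphi(D_j\cap D_k)\ge e$. We claim that this graph is connected.

Extend the ground field, and let $S\subseteq\cZ$ be the preimage of the intersection of $e$ generic members of $|\omega|$. Both $\cZ$ and its geometric generic fiber over $\Sigma$ have images of dimension at least $e+2$ in $\cF$. By Bertini's irreducibility theorem~\cite[Th\'eor\`eme~6.10]{Jouanolou83}, both $S$ and its geometric generic fiber over $\Sigma$ are irreducible. Zariski's connectedness theorem then shows that $S\cap D$ is connected. Finally, $S$ meets a closed subset of $\cZ$ defined over $\Bbbk$ exactly when the image of that subset under $\varphi$ has dimension at least $e$. This proves the claim.

\emph{Gluing the components.} Let $\kappa$ be ample on $\cZ$, and set $L_{jk}=T(D_j,D_k,\kappa)$ for $j,k\in J$. Since $\psi$ is positive on $e$-dimensional subvarieties, $T(D_j,\kappa,\kappa)>0$ for $j\in J$. For the same reason, the off-diagonal entries of $L$ are positive on edges and zero elsewhere. Also $\sum_kL_{jk}m_k=0$. Thus $(-m_jL_{jk}m_k)$ is the Laplacian of a connected weighted graph, and the image of $L$ is the hyperplane $\{v:\sum_jm_jv_j=0\}$.

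Suppose that $T(D,\eta,\kappa)=0$. Then the vector $(T(D_j,\eta,\kappa))_{j\in J}$ lies in the image of $L$. So some real combination $E$ of the $D_j$ satisfies $T(D_j,\eta+E,\kappa)=0$ for all $j$. By~\eqref{eq:hyperbolic},
\[
 T(D,\eta,\eta)=T(D,\eta+E,\eta+E)=\sum_{j\in J}m_j\,T(D_j,\eta+E,\eta+E)\le0.
\]
Hence $T(D,\cdot,\cdot)$ is negative semidefinite on a hyperplane. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rescaling}]
By Proposition~\ref{prop:transfer}, we may speak of Hodge polynomials without naming a field. Let $p$ be a prime and work over $\overline{\mathbb F}_p$. On any flagged variety, replace the $a$th flag by its pullback under the absolute Frobenius. This is again a flag of subbundles of a trivial bundle, and $z^a$ becomes $pz^a$. Therefore the substitution $z^a\mapsto pz^a$ preserves Hodge polynomials.

This holds for every prime and every block, so the theorem holds for positive integers $t_a$. By homogeneity it holds for positive rationals. Hyperbolicity and Schubert positivity pass to limits, which gives all real $t_a\ge0$.
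\end{proof}

\section{Intersection models for Kostka--Foulkes polynomials}\label{sec:model}

Fix a total-Chern function $F$ of degree $d$, given by $X$ and $\cE$ over $\Bbbk$. Fix alphabets $I_1,\ldots,I_s$ and real parameters $\bt=(t_1,\ldots,t_s)$. For $\gamma\in\N^n$ with $|\gamma|=d$, define
\begin{equation}\label{eq:def-K}
 K_\gamma(\bt):=[u^\gamma]\;F(u_1,\ldots,u_n)\prod_{a=1}^s\ \prod_{\substack{i<j\\ i,j\in I_a}}\frac{1-u_j/u_i}{1-t_au_j/u_i}.
\end{equation}
The fractions are expanded in powers of $u_j/u_i$. Only finitely many terms contribute, since each such ratio increases $\wt$. If every $\gamma^a$ is weakly decreasing, we call $\gamma$ \emph{dominant}. In that case~\ref{K1} gives
\begin{equation}\label{eq:K-dominant}
 K_\gamma(\bt)=\angles{F,\ Q'_{\gamma^1}(t_1)\cdots Q'_{\gamma^s}(t_s)},
\end{equation}
a polynomial in $\bt$ with nonnegative coefficients.

\subsection{The tower}

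Suppose first that there is a single alphabet. Choose an exact sequence
\[
 0\longrightarrow V\longrightarrow\cO_X^{N_0}\longrightarrow\cE\longrightarrow0
\]
with $r=\operatorname{rank}V\ge1$, and an integer $N>n(d+1)$. Let $\Fl=\Fl(1,\ldots,n;N)$, with universal flag $U'_\bullet$. Starting from $X\times\Fl$ and $U_0=0$, choose successively, for $j=1,\ldots,n$, a line
\begin{equation}\label{eq:tower}
 U_j/U_{j-1}\ \subseteq\ (V\oplus U'_{j-1})/U_{j-1}.
\end{equation}
The bundle on the right has rank $r$. This defines a tower $Z$ of $n$ $\PP^{r-1}$-bundles over $X\times\Fl$. The two flags $U_\bullet\subset\cO^{N_0+N}$ and $U'_\bullet\subset\cO^N$ make $Z$ a flagged variety. We call the corresponding blocks $\xi$ and $y$, and write $\pi:Z\to X$ for the projection.

Let $C\subseteq\Hom(\Bbbk^n,\Bbbk^N)^2$ be the closure of the set of pairs $(\sigma b,\sigma)$ with $b$ upper triangular. It is irreducible and stable under both triangular groups. Let $\Gamma(\xi,y)$ be its cone class.

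\begin{proposition}\label{prop:model}
For every real $t$ and every $\gamma\in\N^n$ with $|\gamma|\le d$,
\begin{equation}\label{eq:model}
 \pi_*\Bigl(\xi^{\gamma+(r-1)\one}\,\Gamma(t\xi,y)\cap[Z]\Bigr)
 =\Bigl([u^\gamma]\prod_{j}c_{u_j}(\cE)\prod_{i<j}\frac{1-u_j/u_i}{1-tu_j/u_i}\Bigr)\cap[X].
\end{equation}
\end{proposition}

\begin{proof}
By the projective-bundle formula, the $j$th step of~\eqref{eq:tower} pushes $\xi_j^{r-1+a}$ forward to
\[
 [u_j^a]\ c_{u_j}(\cE)\prod_{i<j}\frac{1-u_j\xi_i}{1-u_jy_i}.
\]
An extra factor $\xi_i$ raises the exponent at the $i$th step by one, so it acts as $u_i^{-1}$ in the coefficient extraction. Push forward for $j=n,\ldots,1$. The class on the left of~\eqref{eq:model} is then the pushforward from $X\times\Fl$ of
\begin{equation}\label{eq:halfway}
 [u^\gamma]\ \prod_jc_{u_j}(\cE)\prod_{i<j}\Bigl(1-\frac{u_j}{u_i}\Bigr)\cdot
 \Gamma\Bigl(\frac t{u_1},\ldots,\frac t{u_n};y\Bigr)\prod_{i<j}\frac1{1-u_jy_i}.
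\end{equation}

We next integrate over $\Fl$. Where the second matrix is injective, $C$ is the vector bundle of maps that send $\Bbbk^j$ into $U'_j$ for all $j$. Restricting the equivariant class to this open set gives, in $A^*(\Fl)[T_1,\ldots,T_n]$,
\[
 \Gamma(T,y)=\prod_{j=1}^n\chi_j(T_j),\qquad
 \chi_j(T):=\sum_ic_i(\cO^N/U'_j)\,T^{N-j-i}.
\]
The coefficients of $\chi_{j-1}$ are homogeneous polynomials in $y_1,\ldots,y_{j-1}$, and $\chi_{j-1}(T)=(T-y_j)\chi_j(T)$.

Consider the $\PP^{N-j}$-bundle that forgets $U'_j$ from $U'_1\subset\cdots\subset U'_j$. We claim that it pushes $g(y_j)\chi_j(T)$ forward to the remainder of $g(T)$ modulo $\chi_{j-1}(T)$, for any polynomial $g$. Since $\chi_{j-1}(y_j)=0$, we may assume $\deg g\le N-j$. Then
\[
 g(y_j)\chi_j(T)=g(T)\chi_j(T)-\frac{g(T)-g(y_j)}{T-y_j}\,\chi_{j-1}(T).
\]
The last term has degree less than $N-j$ in $y_j$, so it pushes forward to zero. The class $\chi_j(T)$ is monic of degree $N-j$ in $y_j$, so it pushes forward to $1$. This proves the claim.

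Applying the claim for $j=n,\ldots,1$ gives two facts about $\int_{\Fl}\Gamma(T,y)\,y_{i_1}\cdots y_{i_k}$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item it equals $T_{i_1}\cdots T_{i_k}$ if $k\le N-n$;
\item it is always a linear combination of monomials $T_{i'_1}\cdots T_{i'_k}$ with $i'_b\le i_b$ for all $b$.
\end{enumerate}
Expand the last product in~\eqref{eq:halfway}. By~(b), a term of degree $k$ in $y$ integrates to a combination of products of $k$ ratios $u_j/u_i$ with $i<j$. The exponent of such a product has $\wt\ge k$, and all exponents in the first two products of~\eqref{eq:halfway} have $\wt\ge0$. Only terms with $k\le\wt(\gamma)\le nd<N-n$ can therefore contribute. By~(a), integration replaces $y_i$ by $t/u_i$ in those terms. This gives~\eqref{eq:model}.
\end{proof}

For several alphabets, let $Z$ be the fiber product over $X$ of the towers for the individual alphabets. It has blocks $\xi^a,y^a$ and cone classes $\Gamma_a$. Write $\xi=(\xi_1,\ldots,\xi_n)$ for the concatenation of the $\xi^a$, and put $\Gamma_{\bt}=\prod_a\Gamma_a(t_a\xi^a,y^a)$. The proof of Proposition~\ref{prop:model} uses only projective-bundle formulas, so it remains valid after any base change of $X$. Applying it to one alphabet at a time yields
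\begin{equation}\label{eq:K-intersection}
 K_\gamma(\bt)=\int_Z\xi^{\gamma+(r-1)\one}\,\Gamma_{\bt}\qquad(\gamma\in\N^n,\ |\gamma|=d).
\end{equation}

\subsection{Hodge index inequalities in the dominant chamber}

\begin{theorem}\label{thm:chamber}
Let $F$ be a total-Chern function of degree $d$, and let $t_1,\ldots,t_s\ge0$. For every dominant $\beta\in\N^n$ with $|\beta|=d-2$, the matrix
\[
 \bigl(K_{\beta+e_i+e_j}(\bt)\bigr)_{1\le i,j\le n}
\]
has at most one positive eigenvalue.
\end{theorem}

\begin{proof}
For each alphabet, introduce a third block $w^a$. Since $\beta$ is dominant,
\[
 \prod_a(\xi^a)^{\beta^a+(r-1)\one}\,\Gamma_a(w^a,y^a)
\]
is a cone class, and hence Hodge by Lemma~\ref{lem:cone}. By Theorem~\ref{thm:rescaling}, it remains Hodge when each $w^a$ is replaced by $t_aw^a$. Its degree is $\dim Z-2$. Evaluate it on $Z$, using the same flag for $w^a$ as for $\xi^a$. We obtain the hyperbolic form
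\[
 (\eta,\eta')\longmapsto\int_Z\xi^{\beta+(r-1)\one}\,\Gamma_{\bt}\,\eta\,\eta'.
\]
By~\eqref{eq:K-intersection}, the matrix in the statement is the Gram matrix of $\xi_1,\ldots,\xi_n$ for this form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-KF}]
We may assume $|\alpha|=\deg F$. Use a single alphabet, and put $\beta=\alpha-e_i-e_j$. This is the entrywise minimum of two partitions, so it is a partition. The principal submatrix on $\{i,j\}$ in Theorem~\ref{thm:chamber} is hyperbolic, and its entries are nonnegative by~\eqref{eq:K-dominant}. Its determinant is therefore nonpositive.
\end{proof}

\begin{corollary}\label{cor:subgroups}
Fix a prime $p$ and integers $0\le b\le d$. For a partition $\alpha$ of $d$, let $g(\alpha)$ be the number of subgroups of order $p^b$ in $\bigoplus_i\Z/p^{\alpha_i}\Z$. If $\alpha\pm(e_i-e_j)$ are partitions, then
\[
 g(\alpha)^2\ge g(\alpha+e_i-e_j)\,g(\alpha-e_i+e_j).
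\]
\end{corollary}

\begin{proof}
For the skew Schur function $F=h_bh_{d-b}$, one has $g(\alpha)=p^{\wt(\alpha)}K_{F,\alpha}(1/p)$; see~\cite{Butler87}. Apply Theorem~\ref{thm:intro-KF} and the linearity of $\wt$.
\end{proof}

\subsection{Volume realizations}

\begin{proof}[Proof of Theorem~\ref{thm:intro-volume}]
Realize $F$ as a total-Chern function over $\Bbbk$. Introduce blocks $\zeta_1,\ldots,\zeta_n$ of size one, and set
\[
 \Psi=\prod_{j=1}^n\xi_j^{\,l_j+r-1}\,h_{m_j-l_j}(\xi_j,\zeta_j).
\]
We claim that $\Psi$ is a cone class. Require the column of weight $\xi_j$ to begin with $l_j+r-1$ zeros. Require also that its next $m_j-l_j+1$ entries, together with a vector of the same length and of weight $\zeta_j$, form a two-column matrix of rank at most one. These conditions define a product of irreducible varieties, with class $\Psi$.

The conditions on column $j$ involve only its first $m_j+r$ entries. If $i<j$ lies in the same alphabet, then $l_i+r-1\ge m_j+r$, so column $i$ vanishes in all those entries. The variety is therefore stable under the triangular groups, which proves the claim.

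Let $\zeta_j$ be the hyperplane class of $\PP^{m_j}$ on $Z'=Z\times\prod_j\PP^{m_j}$. Since each $t_a$ is an integer power of $p$, the class $\Gamma_a(t_a\xi^a,y^a)$ is a positive rational multiple of $\Gamma_a$ evaluated on iterated Frobenius pullbacks of the two flags. (No pullback is needed if $t_a=1$.) Thus $\Psi\Gamma_{\bt}$ is a positive rational multiple of a cone class evaluated on $Z'$. For $|\gamma|=d$, equation~\eqref{eq:K-intersection} gives
\[
 \int_{Z'}\Psi\,\Gamma_{\bt}\,\zeta^\gamma=
 \begin{cases}K_\gamma(\bt)&\text{if }l\le\gamma\le m,\\0&\text{otherwise.}\end{cases}
\]
Every $\gamma$ with $l\le\gamma\le m$ is dominant. By~\eqref{eq:K-dominant} and Lemma~\ref{lem:cone}, the polynomial in the theorem is zero or a positive rational multiple of $\int_Y(\sum_jx_j\zeta_j)^d$, for a projective variety $Y$ over an extension of $\Bbbk$. The divisors $\zeta_j$ are globally generated, and realizability depends only on the characteristic.
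\end{proof}

\section{The Lorentzian property}\label{sec:lorentzian}

\subsection{The cocharge segment}

We keep several alphabets, because the segment $t=1$ will be deduced from that case.

\begin{theorem}\label{thm:cocharge}
Let $F$ be a total-Chern function of degree $d$, and let $t_1,\ldots,t_s\in[0,1]$. For $\gamma\in\N^n$ with $|\gamma|=d$, put
\[
 c(\gamma)=\Bigl\langle F,\ \prod_{a=1}^s\tH_{(\gamma^a)^+}(0,t_a)\Bigr\rangle.
\]
Then $\sum_\gamma c(\gamma)x^\gamma/\gamma!$ is Lorentzian. In particular, $\cN(F^{0,t})$ is Lorentzian for $0\le t\le1$.
\end{theorem}

\begin{proof}
By closedness we may assume that all $t_a>0$. Each $c(\gamma)$ is a polynomial in $\bt$ with nonnegative coefficients, and its value at $\bt=\one$ is $[x^\gamma]F$. The support of $c$ is therefore that of $F(x_1,\ldots,x_n)$. This set is $M$-convex, because $\cN(F)$ is a volume polynomial, by~\cite[Theorem~3.1]{ND26} over $\C$ or by the preceding proof over any field.

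It remains to prove that $(c(\beta+e_i+e_j))_{i,j}$ is hyperbolic when $|\beta|=d-2$. Since $c$ is symmetric within each alphabet, we may assume that $\beta$ is dominant. Define
\[
 \widehat c(\gamma)=K_\gamma(1/t_1,\ldots,1/t_s)\prod_at_a^{\wt(\gamma^a)}.
\]
By~\ref{K1} and~\eqref{eq:K-dominant}, $\widehat c$ and $c$ agree on dominant vectors. The matrix $(\widehat c(\beta+e_i+e_j))$ is obtained from a matrix of Theorem~\ref{thm:chamber} by a diagonal congruence, so it is hyperbolic. We show that
\begin{equation}\label{eq:compare}
 \widehat c(\beta+e_i+e_j)=c(\beta+e_i+e_j)\quad(i\ne j),
 \qquad
 \widehat c(\beta+2e_j)\ge c(\beta+2e_j).
\end{equation}
The desired matrix is then a hyperbolic matrix minus a nonnegative diagonal matrix, and the theorem follows.

Let $i,i+1\in I_a$, and write $t=t_a$. The series in~\eqref{eq:def-K}, taken at the reciprocal parameters and multiplied by $u_i-t^{-1}u_{i+1}$, is antisymmetric in $u_i$ and $u_{i+1}$. Display only these two entries of an index. The coefficient of $u_i^{b+1}u_{i+1}^{b+1}$ vanishes, and the coefficients of $u_i^{b+1}u_{i+1}^{b+2}$ and $u_i^{b+2}u_{i+1}^{b+1}$ are opposite. Hence
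\[
 K_{(b,b+1)}=t^{-1}K_{(b+1,b)},\qquad
 K_{(b,b+2)}=t^{-1}K_{(b+2,b)}+(t^{-1}-1)K_{(b+1,b+1)}.
\]
Equivalently,
\begin{align}
 \widehat c(b,b+1)&=\widehat c(b+1,b),\label{eq:straight1}\\
 \widehat c(b,b+2)&=t\,\widehat c(b+2,b)+(1-t)\,\widehat c(b+1,b+1).\label{eq:straight2}
\end{align}

Call a maximal string of equal entries of $\beta$ within an alphabet a \emph{run}. If $i\ne j$, the vector $\beta+e_i+e_j$ becomes dominant when its raised entries are moved to the front of their runs. This uses only the exchanges in~\eqref{eq:straight1}, which proves the equality in~\eqref{eq:compare}.

For the inequality, induct on the position of $j$ in its run. If $j$ is first, then $\beta+2e_j$ becomes dominant when the entry $\beta_j+2$ is moved past any preceding entries equal to $\beta_j+1$ in its alphabet. So~\eqref{eq:straight1} gives equality. Otherwise $\beta_{j-1}=\beta_j$, and~\eqref{eq:straight2} gives
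\[
 \widehat c(\beta+2e_j)=t\,\widehat c(\beta+2e_{j-1})+(1-t)\,c(\beta+e_{j-1}+e_j).
\]
By induction and symmetry, $\widehat c(\beta+2e_{j-1})\ge c(\beta+2e_j)$. By~\ref{K2} and Schur positivity, $c(\beta+e_{j-1}+e_j)\ge c(\beta+2e_j)$. Since $0<t\le1$, the inequality in~\eqref{eq:compare} follows.
\end{proof}

\begin{example}\label{ex:22}
For the shape $(2,2)$,
\[
 s_{(2,2)}^{0,t}=t^2\bigl(m_{(2,2)}+m_{(2,1,1)}+(1+t^2)m_{(1,1,1,1)}\bigr)
 =t^2s_{(2,2)}-t^2(1-t^2)s_{(1,1,1,1)}.
\]
For $0<t<1$ this function is not Schur positive, although its normalization is Lorentzian in every number of variables.
\end{example}

\subsection{The segment \texorpdfstring{$t=1$}{t=1}}

\begin{theorem}\label{thm:second-segment}
If $F$ is a total-Chern function and $0\le q\le1$, then $\cN(F^{q,1}(x_1,\ldots,x_n))$ is Lorentzian.
\end{theorem}

\begin{proof}
We may assume $F\ne0$ and $q>0$. By~\ref{K3}, the coefficient of $x^\alpha$ in $F^{q,1}$ is
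\[
 b(\alpha)=\Bigl\langle F,\ \prod_{a=1}^n\tH_{(1^{\alpha_a})}(0,q)\Bigr\rangle.
\]
It is a polynomial in $q$ with nonnegative coefficients, and its value at $q=1$ is $\angles{F,h_1^d}>0$. So the support consists of all $\alpha\in\N^n$ with $|\alpha|=d$, and it is $M$-convex.

Fix $\beta\in\N^n$ with $|\beta|=d-2$, and let $M\ge2$. Apply Theorem~\ref{thm:cocharge} to $n$ alphabets of sizes $\beta_a+M$, all with parameter $q$. Consider the hyperbolic matrix at the index whose restriction to the $a$th alphabet is $(1^{\beta_a},0^M)$. Let $v_a$ be the average of the $M$ basis vectors at the zero entries of that alphabet.

For $a\ne a'$, the vectors $v_a$ and $v_{a'}$ pair to $b(\beta+e_a+e_{a'})$. The square of $v_a$ is
\[
 \Bigl(1-\frac1M\Bigr)b(\beta+2e_a)
 +\frac1M\Bigl\langle F,\ \tH_{(2,1^{\beta_a})}(0,q)\prod_{a'\ne a}\tH_{(1^{\beta_{a'}})}(0,q)\Bigr\rangle.
\]
As $M\to\infty$, these hyperbolic Gram matrices converge to $(b(\beta+e_a+e_{a'}))_{a,a'}$, which is therefore hyperbolic.
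\end{proof}

\section{Sharpness of the parameter range}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $(q,t)\in\R^2$. If $\cN(s_\theta^{q,t}(x_1,\ldots,x_n))$ is Lorentzian for all $n$ and all skew shapes $\theta$ with at most two rows, then $(q,t)\in\mathcal R$.
\end{theorem}

\begin{proof}
Write $c_\alpha$ for the coefficients of $s_\theta^{q,t}$, and let $d=|\theta|$. We use two consequences of the hypothesis. First, $c_\alpha\ge c_\gamma$ whenever $\alpha\unlhd\gamma$, as for any symmetric polynomial with Lorentzian normalization~\cite[Theorem~3.16]{ChinQin25}. Second, for $d\ge3$,
\begin{equation}\label{eq:test}
 c_{(d)}\,c_{(d-2,1,1)}\le c_{(d-1,1)}^2.
\end{equation}
To see this, restrict the hyperbolic matrix at $\beta=(d-2)e_1$ to $e_1$ and the average of $e_2,\ldots,e_n$, and let $n\to\infty$.

Since $s_{(1,1)}^{q,t}=q\,m_{(2)}+t\,m_{(1,1)}$, we have $q,t\ge0$. From now on we use the shapes consisting of two disconnected rows, for which $s_\theta=h_ah_b$.

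Take $s_\theta=h_kh_1$. By~\ref{K3}, the relations $(1^{k+1})\unlhd(2,1^{k-1})$ and $(k,1)\unlhd(k+1)$ give
\[
 q\le t^k\qquad\text{and}\qquad q^k\le t\qquad\text{for all }k\ge1.
\]
Hence $q\le1$, and $q=0$ if $t<1$. It remains to exclude $t>1$.

Suppose that $q=1$. For $s_\theta=h_2h_1$, formula~\ref{K3} turns~\eqref{eq:test} into $3(1+t+t^2)\le(2+t)^2$. This says $(2t+1)(t-1)\le0$, so $t\le1$.

Suppose that $0\le q<1$, and put $C=\prod_{i\ge1}(1-q^i)^{-1}$. Take $s_\theta=h_bh_b$. Then $c_{(2b-j,1^j)}$ is the sum of the weights in~\ref{K4} over pairs $(v,w)$ with $b$ ones and $b$ twos in total. Fix $j\le2$ and $v\in\{1,2\}^j$, and let $b\to\infty$.

The sum of $q^{\operatorname{inv}(w)}$ over the words $w$ beginning with $1$ is a Gaussian binomial coefficient, which tends to $C$. An initial letter $2$ creates at least $b-2$ inversions, so the sum over the remaining words is at most $q^{b-2}C$, which tends to zero. Therefore
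\[
 c_{(2b-j,1^j)}\longrightarrow C\sum_{v\in\{1,2\}^j}t^{\operatorname{maj}(v1)}.
\]
For $j=0,1,2$, the sums on the right are $1$, $1+t$ and $1+t+2t^2$. In the limit,~\eqref{eq:test} becomes $1+t+2t^2\le(1+t)^2$, and again $t\le1$.
\end{proof}

Theorems~\ref{thm:cocharge},~\ref{thm:second-segment} and~\ref{thm:sharp} together prove Theorem~\ref{thm:intro-main}.

\end{document}
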